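\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{The relative class group exponent problem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a finite separable extension of function fields (of curves over finite fields) has relative class group of exponent $e$, then the genus of the larger field is at most $e(e+1)/2$, unless it is below an absolute constant. This bound is attained whenever $e+1$ is a prime power, and above genus roughly $e^2/4$ only forms of Hermitian curves occur. The case $e=1$ is the relative class number one problem.
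\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative class number one problem} asks for the finite extensions of function fields (of curves over finite fields) whose relative class group is trivial. It was reduced to a finite computation by Kedlaya \cite{ked1} and solved in \cite{ked2,ked3}; in a nontrivial separable extension of this kind, the larger field has genus at most $13$. Arango-Pi\~neros, Chara, Hamakiotes, Kedlaya and Rama \cite{achkr} then bounded the genus in terms of the order of the relative class group. In this paper, we assume only a bound on the \emph{exponent} $e$ of this group. We find the exact upper bound on the genus, outside of a bounded range of genera, and we identify the curves that come close to it.

For the full class group of a function field of genus $g$, the exponent was studied by Madan--Madden \cite{madan-madden} and Stichtenoth \cite{stichtenoth}. The best bound in the literature is due to Kadets--Keliher \cite{kk}: over $\FF_q$, one has $g \leq 16e^2 \lceil \log_q(7g+1) \rceil^2$. They also give relative bounds, which lose a further factor of the square of either the degree of the extension or the genus of the base. Exact results are known for maximal curves over $\FF_{r^2}$, whose class groups have exponent $r+1$. By Ihara \cite{ihara}, R\"uck--Stichtenoth \cite{rs} and Fuhrmann--Torres \cite{ft}, such a curve either has genus at most $(r-1)^2/4$ or is the \emph{Hermitian curve}
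\[
\cH_r: X_0^{r+1} + X_1^{r+1} + X_2^{r+1} = 0,
\]
of genus $r(r-1)/2$. We will see that the exponent alone forces nearly the same dichotomy, over every finite field.

We now fix notation. Let $F'/F$ be a finite separable extension of function fields of characteristic $p$, of degree $d>1$. Let $C, C'$ be the corresponding curves, $\FF_q, \FF_Q$ their constant fields, and $g_F, g$ their genera; thus $g$ always refers to the \emph{larger} field. The \emph{Prym variety} $A$ is the reduced identity component of the kernel of the norm map from the Weil restriction of $J(C')$ to $J(C)$, as in \cite[\S 9]{ked1} and \cite[\S 2]{achkr}. By the \emph{relative class group} we mean the subgroup $A(\FF_q)$ of $\Cl^0(F')$. Its order is the relative class number $h_{F'}/h_F$. It lies in the kernel of the norm on class groups, so our results also apply to that kernel.

\begin{theorem} \label{T:main}
There are absolute constants $g_0, c$ with the following property. If $g \geq g_0$ and the relative class group of $F'/F$ is killed by the positive integer $e$, then
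\[
g \leq \frac{e(e+1)}{2}.
\]
More precisely, at least one of the following holds.
\begin{enumerate}
\item[(a)] We have $g \leq e^2/4 + e (\log g)^c$.
\item[(b)] The curve $C'$ is geometrically isomorphic to $\cH_r$ for some power $r$ of $p$, and $e = r \pm 1$.
\end{enumerate}
\end{theorem}

The bound is attained whenever $r = e+1$ is a prime power. Indeed, over $\FF_{r^2}$, Frobenius acts on $J(\cH_r)$ as $-r$. It therefore acts as $r$ on the Prym variety of the quadratic constant extension, whose group of points is then killed by $r-1$. For a purely geometric example, twist $\cH_r$ by an involution and map it to its quotient by that involution. The constant $1/4$ in (a) is also optimal: for $r$ odd, the maximal curve $y^r + y = x^{(r+1)/2}$ has $e = r+1$ and $g = (e-2)^2/4$.

For the full class group, only one sign survives in (b).

\begin{cor} \label{C:absolute}
If a function field has genus $g \geq g_0$ and its class group is killed by $e$, then $g \leq (e-1)(e-2)/2$. In case of equality, its curve is a form of $\cH_{e-1}$.
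\end{cor}

This is sharp over every $\FF_q$, as $\cH_r$ shows for $r^2$ a power of $q$. For most $e$, much more is true.

\begin{theorem} \label{T:thin}
There is an absolute constant $\epsilon>0$ with the following property. Suppose that the relative class group of $F'/F$ is killed by $e$ and that $g \geq \max\{g_0, e^{2-\epsilon}\}$. Then there are a power $r$ of $p$ and an integer $m$ with
\[
1 \leq m \leq e^{1/10}, \qquad |e - mr| \leq e^{1/10},
\]
such that either $g \leq r^2/4 + e^{11/10}$ or $C'$ is a form of $\cH_r$.
\end{theorem}

Thus for fixed $p$, the bound improves to $g < \max\{g_0, e^{2-\epsilon}\}$ for all but $O(E^{1/5} \log E)$ values of $e \leq E$.

Kadets--Keliher work instead with the quotient of $\Cl^0(F')$ by the image of $\Cl^0(F)$, whose exponent need not equal that of $A(\FF_q)$. For this group we have the following, which covers all Galois extensions.

\begin{theorem} \label{T:quotient}
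Suppose that $F'/F$ has a nontrivial automorphism, or that $\min\{d, g_F\} \leq g^{\epsilon}$. Then Theorems~\ref{T:main} and~\ref{T:thin} also hold when $e$ kills the cokernel of $\Cl^0(F) \to \Cl^0(F')$, with $e^{11/10}$ in place of $e(\log g)^c$ in Theorem~\ref{T:main}(a).
\end{theorem}

We next outline the proofs. As in \cite{madan-madden, stichtenoth, kk}, we start from places of small degree, which give functions of degree not much more than $e$ with zeros of order $e$ (\S\ref{sec:divisors}). Rather than use two such functions to bound the genus, we use all of them. In the spirit of Halphen's theorem, we put the curve on a surface of very small degree to which they all extend (\S\ref{sec:surface}). The theory of St\"ohr--Voloch \cite{sv}, which also underlies \cite{ft}, then gives at almost every point a curve on this surface having contact of order about $r$, where $r$ is a power of $p$ and $e$ is close to a multiple of $r$ (\S\ref{sec:osculating}). These curves form a family of positive self-intersection (\S\ref{sec:family}). If the self-intersection is at least $2$, we conclude by the Hodge index theorem. If it is $1$, they are the tangent lines of a plane model, which we show to be Hermitian (\S\ref{sec:hermitian}).

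Two limitations should be stated. First, we have not computed $g_0$, $c$ or $\epsilon$. Some threshold $g_0$ is necessary, as the examples in \cite{ked1} show, and our arguments do not recover the tables for $e=1$. Second, we do not know whether the extra hypothesis in Theorem~\ref{T:quotient} can be removed.

\section{Divisors of small degree}
\label{sec:divisors}

Let $k$ be an algebraic closure of $\FF_Q$ and put $X = C' \times_{\FF_Q} k$. Write a divisor on $X$ as $D = D_+ - D_-$, with $D_+, D_-$ effective and disjoint. Fix a large absolute constant $B$, to be specified in \S\ref{sec:surface}. The arithmetic enters only through the following condition.

\begin{defn} \label{D:admissible}
The triple $(X,e,\Lambda)$ is \emph{admissible} if for every set $\Sigma$ of at most $g^B$ points of $X$, and every nonconstant $u \in k(X)$ of degree at most $g^B$, there are a divisor $D$ and points $x, x' \notin \Sigma$ (possibly equal) such that:
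\begin{enumerate}
\item[(a)] $eD$ is principal and $\deg D_+ \leq \Lambda$;
\item[(b)] $x \in \supp D_+$, and $u(y) \neq u(x)$ for all other $y \in \supp D_+$;
\item[(c)] the coefficient of $x'$ in $D$ is $\pm 1$.
\end{enumerate}
\end{defn}

We would like to take differences of places lying over the same place of $F$. The obstacle is that a cover can be bijective on points over many extensions of $\FF_q$; these are the exceptional covers of \cite{fgs}. The next two lemmas deal with this.

\begin{lemma} \label{L:roots}
Let $\alpha$ be an algebraic integer whose conjugates all have absolute value $\sqrt{q}$. Let $\zeta_1,\dots,\zeta_m$ be roots of unity, with $m \geq 1$, such that $\sum_i \zeta_i^j = 0$ for $1 \leq j \leq n$, where $n \geq 7$. If each $1 - \alpha\zeta_i$ divides $e$, then $n \leq 100 (\log e)^2$.
\end{lemma}
\begin{proof}
Put $\Pi = \prod_i (1-\alpha\zeta_i)$. Expanding $\log(1 - (\alpha\zeta_i)^{-1})$, we find in every complex embedding that
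\begin{equation} \label{eq:archimedean}
\log |\Pi| \geq m \Bigl( \tfrac{1}{2}\log 2 - \sum_{j \geq 8} 2^{-j/2}/j \Bigr) \geq 0.3 m.
\end{equation}
For any root of unity $\zeta$ we have $\sum_i |\sum_{j=0}^n (\zeta_i/\zeta)^j|^2 = m(n+1)$. Hence no value occurs more than $m/n$ times among the $\zeta_i$.

Let $v$ be a valuation above a prime $\ell$ with $v(\Pi) > 0$. Then $\ell$ divides $e$ and $v(\alpha) = 0$. Renumber so that $v(1-\alpha\zeta_1)$ is maximal; then
\[
v(1-\alpha\zeta_i) \leq \min\{v(e),\, v(1-\zeta_i/\zeta_1)\}.
\]
The right side is zero unless $\zeta_i/\zeta_1$ has order a power of $\ell$. If this order exceeds $\sqrt{n}$, it is at most $2v(\ell)/\sqrt{n}$. At most $\sqrt{n}$ roots of unity have $\ell$-power order at most $\sqrt{n}$, and they account for at most $m/\sqrt{n}$ indices. Thus $v(\Pi) \leq 3m\, v(e)/\sqrt{n}$. Taking norms and comparing with \eqref{eq:archimedean} gives $0.3 \leq 3 (\log e)/\sqrt{n}$.
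\end{proof}

\begin{lemma} \label{L:component}
Suppose that $Q = q$, that $g_F \geq 2$, and that $e$ kills $A(\FF_q)$. Then some irreducible component of $X \times_{C_k} X$ other than the diagonal is defined over $\FF_{q^j}$ with $j \leq n := \max\{7, \lfloor 100 (\log e)^2 \rfloor + 1\}$.
\end{lemma}
\begin{proof}
Suppose not. Let $G$ be the Galois group of the Galois closure of $F'/F$, let $G_0$ be the geometric subgroup, and let $\sigma G_0$ be the Frobenius coset. Let $1+\rho$ be the permutation character on the $d$ sheets. The mean of $(1+\rho)^i$ over $\sigma^j G_0$ is the number of $G_0$-orbits of $i$-tuples of sheets that are stable under $\sigma^j$. For $1 \leq j \leq n$ this number is $1$ for both $i=1$ and $i=2$. Hence $\rho$ vanishes on these cosets.

Let $\tau$ be an irreducible constituent of $\rho$. It has no $G_0$-invariants, so by Weil $L(T,\tau)$ is a polynomial of degree at least $(2g_F-2)\tau(1) > 0$. Let $\alpha$ be an inverse root. For $\zeta$ of order dividing $[G:G_0]$, let $\chi_\zeta$ be the character of $G/G_0$ with $\chi_\zeta(\sigma) = \zeta$, and let $\mu(\zeta)$ be the multiplicity of $\tau\chi_\zeta$ in $\rho$. Then
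\[
\sum_\zeta \mu(\zeta) \zeta^j = \frac{1}{\#G_0} \sum_{a \in \sigma^j G_0} \rho(a) \overline{\tau(a)} = 0 \qquad (1 \leq j \leq n).
\]
If $\mu(\zeta) > 0$, then $L(T,\tau\chi_\zeta) = L(\zeta T,\tau)$ divides $L(T,\rho)$, so $\alpha\zeta$ is an eigenvalue of the Frobenius $\pi$ of $A$. Since $1-\pi$ is a separable isogeny whose kernel is killed by $e$, the element $e/(1-\pi)$ is an endomorphism of $A$. Hence $1-\alpha\zeta$ divides $e$. Listing each $\zeta$ with multiplicity $\mu(\zeta)$, we contradict Lemma~\ref{L:roots}.
\end{proof}

\begin{lemma} \label{L:supply}
Suppose that $g$ is sufficiently large and $e \leq g$. Then $(X,e,\Lambda)$ is admissible in each of the following situations.
\begin{enumerate}
\item[(a)] The group $A(\FF_q)$ is killed by $e$, and $\Lambda = (\log g)^5$.
\item[(b)] The cokernel of $\Cl^0(F) \to \Cl^0(F')$ is killed by $e$, the extension has a nontrivial automorphism, and $\Lambda = (\log g)^5$.
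\item[(c)] This cokernel is killed by $e$, we have $\min\{d,g_F\} \leq \sqrt{g}$, and $\Lambda = (1+\min\{d,g_F\})(\log g)^5$.
\end{enumerate}
\end{lemma}
\begin{proof}
View places of $F'$ as reduced divisors on $X$, and put $N_0 = \lceil (\log g)^2 \rceil$. For $N \geq N_0$, the quantity $Q^{N/10}$ exceeds $Ng^{O(1)}$, and there are at least $Q^N/(2N)$ places of degree $N$. We first find some $N \geq N_0$, a set $\Omega$ of at least $Q^{3N/4}$ places of degree $N$, and divisors $D_P$ for $P \in \Omega$, such that $e(D_P - D_{P'})$ is principal for all $P,P' \in \Omega$. Each $D_P$ will be a positive multiple of $P$ minus an effective divisor disjoint from $P$.

\emph{Case 1: $F'/F$ has an automorphism $\sigma$ of prime order.} Take $N = N_0$ and $D_P = P - \sigma P$, where $\Omega$ consists of the places not fixed by $\sigma$. A fixed place is either ramified over the fixed field or lies over a place of norm at most $Q^{N/2}$, so there are $O(gQ^{N/2})$ of them. The endomorphism $1-\sigma$ has image in $A$ and kills classes coming from $F$. Under either hypothesis on $e$, it follows that $e(D_P - D_{P'})$ is principal.

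If we are not in Case 1, then $F'/F$ is not constant. Replacing $F$ by $F \cdot \FF_Q$ replaces $A(\FF_q)$ by a subgroup and the cokernel by a quotient, so we may assume $Q = q$. Let $\varphi: C' \to C$ be the cover. In situation (a) we use Case 2 if $g_F \leq 1$ and Case 3 otherwise. In situation (c) we use Case 2 if $g_F \leq d$ and Case 4 otherwise. (The devices in Cases 2 and 4 are from \cite[\S 4]{kk}.)

\emph{Case 2.} Take $N = N_0 + 20 g_F$ and $D_P = P$. Fix a place $P_0$ of degree $N$. In situation (a), sort the places $P$ by the image of $P-P_0$ in $(J(C')/A)(\FF_q)$. In situation (c), sort them by the class of $e(P-P_0)$, which lies in the image of $\Cl^0(F)$. There are at most $h_F \leq q^{3g_F}$ possibilities; let $\Omega$ be the most common one.

\emph{Case 3.} Here $d < g$. Let $W$ be the normalization of the component given by Lemma~\ref{L:component}, defined over $\FF_{q^j}$, with projections $p_1, p_2$ to $X$. By the Castelnuovo--Severi inequality, $W$ has genus at most $3g^2$. Take $N = jN_0$. Consider the points $z \in W(\FF_{q^N})$ such that $\varphi$ is unramified at $p_1(z)$ and $\varphi(p_1(z))$ has degree $N$. By the Weil bounds, there are at least $q^N/2$ of them. For such $z$, the Frobenius orbits $P, P^*$ of $p_1(z), p_2(z)$ are distinct places of degree $N$. Let $\Omega$ be the set of places $P$ so obtained, which has at least $q^N/(2dN)$ elements. Choose one $z$ for each $P$ and put $D_P = P - P^*$. The map $z \mapsto p_1(z) - p_2(z)$ sends the irreducible curve $W$ into the kernel of the norm, hence into one coset of $A$. Summing over Frobenius conjugates shows that the class of $D_P - D_{P'}$ lies in $A(\FF_q)$.

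\emph{Case 4.} Here $d \leq \sqrt{g}$. Take $N = N_0$ and $D_P = dP - \varphi^*\varphi_* P$, where $\Omega$ consists of the places whose image has degree $N$ and is not a branch point. The endomorphism $d - \varphi^*\varphi_*$ kills classes coming from $F$, so $e(D_P - D_{P'})$ is principal.

Now let $\Sigma$ and $u$ be given, and fix $P' \in \Omega$. We choose $P \in \Omega$ such that $P$ avoids $\Sigma$, the set $u(P)$ avoids $u(\supp D_{P'})$, and $u$ is injective on $P$. In Case 4 we also ask that $\varphi(P)$ avoid $\varphi(\Sigma \cup \supp D_{P'})$. Apart from injectivity, these conditions exclude $g^{O(B)}$ places. If $u$ is not injective on $P$, then some $y \in P$ satisfies $u(\pi^i y) = u(y)$ with $1 \leq i \leq N/2$, where $\pi$ is the $Q$-power Frobenius. The maps $u \circ \pi^i$ and $u$ have different degrees, so this equation has at most $(Q^i+1)\deg u$ solutions. Hence a suitable $P$ exists.

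Take $D = D_P - D_{P'}$ and any $x \in P$. In Cases 1--3 take $x' = x$; in Case 4 let $x'$ be another point in the fiber of $\varphi$ through $x$. We have $\supp D_+ \subseteq P \cup \supp D_{P'}$. Moreover $\deg D_+$ is at most $2N$ in Cases 1--3 and at most $2dN$ in Case 4, hence at most $\Lambda$. The conditions of Definition~\ref{D:admissible} follow.
\end{proof}

\section{A surface of small degree}
\label{sec:surface}

In this section and the next three, we prove the following geometric statement. For $y \in \cH_r(k)$, let $\psi(y)$ be obtained by raising the coordinates of $y$ to the power $r^2$. Thus $\psi$ permutes the points of $\cH_r$; we extend it linearly to divisors.

\begin{theorem} \label{T:geometric}
There are absolute positive constants $B, c_1, \epsilon_1, g_1$ with the following property. Let $(X,e,\Lambda)$ be admissible, with $g \geq g_1$ and $\Lambda \geq \log g$. Suppose that
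\[
\lambda := (1 + e^2/g)\Lambda \leq g^{\epsilon_1}.
\]
Then $e \geq g^{1/3}$, and there are a power $r$ of $p$ and an integer $m$ such that:
\begin{enumerate}
\item[(a)] $1 \leq m \leq \lambda^{c_1}$ and $|e - mr| \leq \lambda^{c_1}$;
\item[(b)] either $g \leq r^2/4 + \lambda^{c_1} r$ or $X \cong \cH_r$;
\item[(c)] if $X \cong \cH_r$ and $m=1$, then $e = r \pm 1$, and $\psi(D) = (e-r)D$ for every divisor $D$ with $eD$ principal and $\deg D_+ \leq \Lambda$.
\end{enumerate}
\end{theorem}

We call a quantity \emph{small} if its absolute value is at most $\lambda^{O(1)}$, and \emph{moderate} if it is at most $g^{O(1)}$. We write $a \approx b$ if $a-b$ is small. The implied constants are absolute, and only finitely many of them occur. We take $B$ larger than the exponents of all the moderate quantities below, then $\epsilon_1$ so that all the small quantities below are at most $g^{1/100}$, and finally $g_1$ large. Note that $\Lambda$ and $e/\sqrt{g}$ are small.

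\begin{lemma} \label{L:castelnuovo}
Let $V$ be a space of sections of a line bundle of degree $n$ on $X$, whose ratios generate $k(X)$. Then $\dim V \leq 2 + n^2/(2g)$.
\end{lemma}
\begin{proof}
By Castelnuovo's bound, which holds in every characteristic \cite{rathmann}, a nondegenerate integral curve of degree at most $n$ in $\PP^s$, with $s \geq 2$, has genus at most $(n-1)^2/(2(s-1))$.
\end{proof}

\begin{lemma} \label{L:generators}
Put $\delta = 2e\Lambda \log g$. There are generators $t_1,t_2$ of $k(X)$ whose poles are bounded by a common effective divisor $M$ of degree at most $\delta$. In particular, $\delta \geq \sqrt{2g}$ and $e \geq g^{1/3}$.
\end{lemma}
\begin{proof}
Admissibility gives a nonconstant function of degree at most $e\Lambda \leq g$. Extracting $p$-th roots, we obtain a separating function $t_1$ of degree at most $e\Lambda$. Let $E$ be a proper subfield of $k(X)$ containing $k(t_1)$. Apply Definition~\ref{D:admissible} with $u = t_1$ and with $\Sigma$ the set of points ramified over $E$, and let $f$ have divisor $eD$. Some point $y \neq x$ lies over the same place of $E$ as $x$. If $f$ were in $E$, then $y$ would lie in $\supp D_+$ and satisfy $u(y) = u(x)$. So $f \notin E$, and adjoining $f$ at least halves the index of $E$.

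It follows that $k(X)$ is generated by $t_1$ and at most $\log_2 g$ further functions of degree at most $e\Lambda$. Let $M$ be the sum of all their polar divisors, and let $t_2$ be a general linear combination of them. The resulting plane model has degree at most $\delta$ and at least $\sqrt{2g}$.
\end{proof}

\begin{lemma} \label{L:surface}
There are a smooth projective surface $S$, a birational morphism $\nu: S \to S_0 \subset \PP^3$, and an integral curve $\Gamma \subset S$ with normalization $X$, with the following properties. Here $H$ is the pullback of a plane and $h = H^2$.
\begin{enumerate}
\item[(a)] The numbers $h$ and $(H \cdot \Gamma)/e$ are small, and $H \cdot \Gamma \geq \sqrt{g}$.
\item[(b)] The morphism $\nu$ is an isomorphism over the smooth locus of $S_0$, and this locus meets $\nu(\Gamma)$. Moreover, $K_S \cdot \Gamma \leq h (H \cdot \Gamma)$.
\item[(c)] Every $f \in k(X)$ of degree at most $\delta$ is the restriction of a ratio $s/s'$, where $s,s' \in H^0(S,H)$ and $s'|_\Gamma \neq 0$.
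\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa = \delta^2/g$; this is small and at least $2$. Let $K_0 = k(T_1,T_2)$, and let $R$ be the integral closure of $k[T_1,T_2]$ in an algebraic closure of $K_0$. By lying over, the map $T_i \mapsto t_i$ extends to a homomorphism $\spe: R \to \overline{k(X)}$. Say that $w \in R$ has \emph{size} at most $a$ if $v(w) \geq -a$ for every extension $v$ of the valuation $-\deg$ of $K_0$. If $w$ has size at most $a$ and degree at most $b$ over $K_0$, then it divides its norm, which is a polynomial of degree at most $ab$. The plane model of Lemma~\ref{L:generators} has degree greater than $\sqrt{g}$, so
\begin{equation} \label{eq:nonvanishing}
w \neq 0 \quad\text{and}\quad ab \leq \sqrt{g} \quad\Longrightarrow\quad \spe(w) \neq 0.
\end{equation}

We first lift functions to $R$. Put $n = \lceil 13\kappa \rceil$, and let $f$ have degree at most $\delta$. There are at least $n^3/6$ monomials of degree at most $n$ in $t_1,t_2,f$. By Lemma~\ref{L:castelnuovo}, they span a space of dimension at most $2 + 2n^2\kappa < n^3/6$. So there is a nontrivial relation $\sum_{i \leq l} a_i(t_1,t_2) f^i = 0$ with $l \leq n$ and $\deg a_i \leq n$. Take $a_l \neq 0$; by \eqref{eq:nonvanishing} we have $a_l(t_1,t_2) \neq 0$ and $l \geq 1$. Then $a_l(t_1,t_2) f$ is a root of the specialization of
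\[
T^l + \sum_{i<l} a_i a_l^{l-1-i} T^i.
\]
This polynomial splits over $R$, with roots of size at most $n$. We thus obtain $w_f \in R$, of size at most $n$ and degree at most $n$ over $K_0$, with $\spe(w_f) = a_l(t_1,t_2) f$.

We claim that the field $K$ generated over $K_0$ by \emph{all} of the $w_f$ has degree at most $5\kappa+1$. If not, adjoin some of them one at a time, each enlarging the field, until the degree $b$ first exceeds $5\kappa+1$. Call these $w_1,\dots,w_j$. Then $b \leq n(5\kappa+1)$ and $j \leq \log_2 b$ are small. The resulting field has a basis over $K_0$ consisting of monomials in the $w_i$ with exponents less than $n$, one of which is $1$. Put $a = jn(n+1)$, and multiply this basis by the $T_1^{i_1} T_2^{i_2}$ with $0 \leq i_1,i_2 < a$. We get $ba^2$ elements of size at most $3a$ that are linearly independent over $k$. By \eqref{eq:nonvanishing}, their images in $k(X)$ are also linearly independent. The poles of these images are bounded by a divisor of degree at most $3a\delta$. Lemma~\ref{L:castelnuovo} gives $ba^2 \leq 2 + 9a^2\kappa/2$, a contradiction.

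Let $S_1$ be the normalization of $\PP^2$ in $K$, and let $H$ be the pullback of $\mathcal{O}(n)$. Then $h = n^2[K:K_0]$ is small, and $H^0(S_1,H)$ consists of the elements of $R \cap K$ of size at most $n$. The subspace spanned by the $w_f$ and the polynomials of degree at most $n$ has no base points and defines a finite birational morphism onto its image. A general projection gives a finite birational morphism $S_1 \to S_0 \subset \PP^3$, with $\deg S_0 = h$. Let $S$ be the minimal resolution of $S_1$, and let $\Gamma$ be the strict transform of the curve defined by $\ker(\spe)$. Since $\Gamma$ maps onto the plane model of $X$, we have $H \cdot \Gamma \geq \sqrt{g}$.

By duality for the finite map $S_1 \to S_0$, we can write $K_S \sim (h-4)H - \Delta$, where the pushforward of $\Delta$ to $S_1$ is the conductor divisor. The divisor $K_S$ is nonnegative on the exceptional curves of the minimal resolution, so $\Delta$ is effective by the negativity lemma \cite[Lemma~3.39]{km}. Adjunction on a general plane section gives $K_S \cdot H \geq -h-2$, whence $H \cdot \Delta < h^2 < H \cdot \Gamma$. So $\Gamma$ is not a component of $\Delta$. This gives the bound on $K_S \cdot \Gamma$ and shows that $\nu$ is an isomorphism at the generic point of $\Gamma$, proving (b).

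In particular, $k(\Gamma)$ is generated by ratios of the coordinates on $S_0$, and $\spe$ carries these into $k(X)$. Since $k(\Gamma)$ contains $t_1$ and $t_2$, it equals $k(X)$. Hence $H \cdot \Gamma \leq n\delta$, proving (a). For (c), take $s = w_f$ and $s' = a_l$.
\end{proof}

\section{Osculating curves}
\label{sec:osculating}

We recall some facts from \cite[\S 1]{sv}. A linear system of degree $n$ and dimension $s$ on $X$ has a sequence of \emph{generic orders} $\varepsilon_0 < \dots < \varepsilon_s \leq n$. At every point, the vanishing orders $j_0 < \dots < j_s$ of its members satisfy $j_i \geq \varepsilon_i$. Equality holds for all $i$ away from the \emph{Weierstrass points}, of which there are at most $(2g-2)\sum_i \varepsilon_i + (s+1)n$. Away from these points, the space of sections of order at least $\varepsilon_i$ is given by a morphism from $X$ to a Grassmannian. Its Pl\"ucker coordinates are minors of the Wronskian matrix, so its degree obeys the same bound. Finally, if $\varepsilon$ is a generic order and $p \nmid \binom{\varepsilon}{\mu}$, then $\mu$ is a generic order.

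Let $X^0$ be the set of points of $X$ whose image is a smooth point of both $S_0$ and $\nu(\Gamma)$; we view these as points of $S$. By B\'ezout's theorem and the genus formula, the complement of $X^0$ has moderate size. For $x \in X^0$ and $Z$ an effective divisor on $S$ not containing $\Gamma$, let $i_x(Z)$ be the local intersection number of $Z$ and $\Gamma$ at $x$. If $Z,Z'$ have no common component, then restricting their local equations to $\Gamma$ gives
\begin{equation} \label{eq:min}
\min\{i_x(Z), i_x(Z')\} \leq (Z \cdot Z')_x.
\end{equation}

Let $Y$ be an integral curve on $S$ meeting $X^0$. The cone over $\nu(Y)$ with a general vertex has degree $H \cdot Y$. Its pullback to $S$ contains $Y$ with multiplicity one, and does not contain any other prescribed curve meeting $X^0$. Consequently, if $Z$ is effective and does not contain $Y$, then
\begin{equation} \label{eq:bezout}
\sum_{x \in X^0} (Y \cdot Z)_x \leq (H \cdot Y)(H \cdot Z).
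\end{equation}

\begin{lemma} \label{L:osculating}
For each $x \in X^0$, there is a unique integral curve $Y_x$ on $S$ with $H \cdot Y_x \leq h$ and $i_x(Y_x) \geq e/h$. If $Z$ is effective, does not contain $Y_x$, and satisfies $H \cdot Z \leq h^3$, then $i_x(Z) \leq h(H \cdot Z)$.
\end{lemma}
\begin{proof}
Since $H \cdot \Gamma > h^3$, no effective divisor $Z$ with $H \cdot Z \leq h^3$ contains $\Gamma$. In particular, $H^0(S,H)$ restricts injectively to $X$. Apply Definition~\ref{D:admissible} with $\Sigma$ the set of Weierstrass points of this system. By Lemma~\ref{L:surface}(c), some nonzero section vanishes to order at least $e$ at a point outside $\Sigma$. So the largest generic order is at least $e$, and there is such a section at \emph{every} point. For $x \in X^0$, its divisor has at most $h$ components through $x$, counted with multiplicity. One of these is the required $Y_x$. The other assertions follow from \eqref{eq:min} and \eqref{eq:bezout}, because $e/h > h^4$.
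\end{proof}

Let $U$ be the space of forms of degree $h^2$ on $\PP^3$, modulo the equation of $S_0$. It restricts injectively to $X$. Let $X^1$ be obtained from $X^0$ by removing the Weierstrass points of $U$; its complement still has moderate size.

\begin{lemma} \label{L:uniform}
The following statements hold.
\begin{enumerate}
\item[(a)] There is a power $r \geq e/h$ of $p$ with $i_x(Y_x) \approx r$ for all $x \in X^1$.
\item[(b)] The degree $H \cdot Y_x$ is the same for all $x \in X^1$.
\item[(c)] There is a nonconstant morphism $\gamma$ of moderate degree from $X$ to a Grassmannian such that for $x \in X^1$, the point $\gamma(x)$ is the space of forms in $U$ vanishing on $Y_x$. For $x,y \in X^1$, we have $\gamma(x) = \gamma(y)$ if and only if $Y_x = Y_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:osculating}, a form in $U$ has order at least $e/h$ at $x \in X^0$ if it vanishes on $Y_x$, and order at most $h^4$ otherwise. This gives the morphism $\gamma$. The cones above show that $\gamma(x)$ determines $Y_x$. Since no $Y_x$ contains $\Gamma$, the map $\gamma$ is nonconstant. This proves (c).

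Let $r$ be the least generic order exceeding $h^4$; then $r \geq e/h > 2h^4$. If $r$ were not a power of $p$, there would be some $\mu$ with $r/2 \leq \mu < r$ and $p \nmid \binom{r}{\mu}$, contradicting minimality. A form of order $r$ at $x \in X^1$ vanishes on $Y_x$, so $i_x(Y_x) \leq r$. A general cone times a power of a general linear form vanishes exactly once on $Y_x$, so $r \leq i_x(Y_x) + h^4$. This proves (a).

The number of generic orders that are at most $h^4$ is the value at $h^2$ of the Hilbert function of $\nu(Y_x)$, for any $x \in X^1$. For an integral curve of degree $a \leq h$, this value is at most $ah^2+1$. By projection to a plane, it is at least $ah^2 + 1 - \binom{a-1}{2}$. These intervals are disjoint for distinct $a$, proving (b).
\end{proof}

The proofs of the last two lemmas use admissibility only to bound a generic order. They therefore remain valid over any algebraically closed extension of $k$. In particular, they apply to the geometric generic point $\eta$ of $X$.

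\section{The family of osculating curves}
\label{sec:family}

By uniqueness, $Y_\eta$ is defined over a finite purely inseparable extension of $k(X)$. Let $\tilde{X}$ be the corresponding curve. It has genus $g$, and we identify its points with those of $X$.

\begin{lemma} \label{L:family}
There is a sequence $S' \to S$ of at most $h$ point blowups with the following properties. Let $\cY \subset S' \times \tilde{X}$ be the closure of the strict transform of $Y_\eta$, and let $\Gamma'$ be the strict transform of $\Gamma$.
\begin{enumerate}
\item[(a)] For $x \in X^1$, the fiber $\cY_x$ is the strict transform of $Y_x$ plus curves that are contracted in $S_0$.
\item[(b)] The projection $\cY \to S'$ is finite, and its fibers have moderate cardinality.
\item[(c)] We have $K_{S'} \cdot \Gamma' \leq 2h(H \cdot \Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On any blowup, $\cY$ is an integral divisor which is flat over $\tilde{X}$, and all but finitely many of its fibers are integral. On $S$ itself, semicontinuity gives $i_x(\cY_x) \geq e/h$ for $x \in X^1$. So $\cY_x$ contains $Y_x$ by Lemma~\ref{L:osculating}, and the two have the same degree by Lemma~\ref{L:uniform}(b). This proves (a) on $S$, and hence on any blowup.

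The integral fibers are not all equal, so their self-intersection is nonnegative on any blowup. On $S$ it is at most $h$, by the Hodge index theorem. Blowing up a point common to all fibers lowers it by at least $1$. After at most $h$ such steps there is no common point, so $\cY \to S'$ is finite. Each blowup raises $K \cdot \Gamma$ by a multiplicity of $\Gamma$, which is at most $H \cdot \Gamma$. This proves (c).

Let $z \in S'$ be general. For $x \in X^1$, if $z \in \cY_x$, then all forms in $\gamma(x)$ vanish at $z$. This fails for some $x \in X^1$, and so confines $\gamma(x)$ to a Pl\"ucker hyperplane not containing $\gamma(X)$. Hence the general fiber of $\cY \to S'$ has moderate cardinality. Since $S'$ is normal, no fiber has more points than the general one.
\end{proof}

Let $Y$ be the numerical class of the $\cY_x$. Let $X^2$ be obtained from $X^1$ by removing the points lying over the centers of the blowups; its complement has moderate size.

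\begin{lemma} \label{L:concentration}
We have $e \approx mr$ for some integer $1 \leq m \leq h$, and $Y \cdot \Gamma' \approx r$. Moreover, outside any given set $\Sigma$ of moderate size, there is a point $x \in X^2$ such that $Y_y \neq Y_x$ for all other $y \in X^2$.
\end{lemma}
\begin{proof}
Enlarge $\Sigma$ to contain $X \setminus X^2$, and every $x$ for which $\cY_x$ passes through the image of a point of $X \setminus X^2$. By Lemma~\ref{L:family}(b), it still has moderate size. Contracted curves do not meet $X^2$, so Lemma~\ref{L:family}(a) gives
\begin{equation} \label{eq:total}
Y \cdot \Gamma' = \sum_{y \in X^2} i_y(Y_x) \qquad (x \notin \Sigma).
\end{equation}
Let $u$ be the composition of $\gamma$ with a general linear projection to $\PP^1$. It has moderate degree, and for $x,y \in X^1$ the equality $Y_x = Y_y$ implies $u(x) = u(y)$.

Choose $D,x,x'$ as in Definition~\ref{D:admissible}. By Lemma~\ref{L:surface}(c), a function with divisor $eD$ extends to a ratio of two sections of $H$. Let $Z_0, Z_\infty$ be the divisors of zeros and poles of this ratio on $S$. They have no common component and have degree at most $h$. For $y \in X^0$, the difference $i_y(Z_0) - i_y(Z_\infty)$ is $e$ times the coefficient of $y$ in $D$.

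At $x'$ this difference is $\pm e$. By Lemma~\ref{L:osculating}, $Y_{x'}$ occurs in one of $Z_0,Z_\infty$, with some multiplicity $1 \leq m \leq h$, and the other components contribute a small amount. Thus $e \approx m\, i_{x'}(Y_{x'}) \approx mr$.

Likewise $Y_x$ is a component of $Z_0$, and so is not a component of $Z_\infty$. If $y \in X^2 \setminus \supp D_+$, then $i_y(Y_x) \leq i_y(Z_0) \leq i_y(Z_\infty)$. By \eqref{eq:min} and \eqref{eq:bezout}, these points contribute at most $h^2$ in total to \eqref{eq:total}. If $y \in X^2 \cap \supp D_+$ and $y \neq x$, then $u(y) \neq u(x)$. So $Y_y \neq Y_x$, and $i_y(Y_x) \leq h^2$ by Lemma~\ref{L:osculating}. Altogether,
\[
\sum_{y \in X^2 \setminus \{x\}} i_y(Y_x) \leq (\Lambda+1) h^2 < e/h.
\]
This proves the last assertion. With \eqref{eq:total}, it also gives $Y \cdot \Gamma' \approx i_x(Y_x) \approx r$.
\end{proof}

\begin{cor} \label{C:injective}
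After finitely many points of $\tilde{X}$ are removed, the fibers $\cY_x$ are integral and pairwise distinct.
\end{cor}
\begin{proof}
It suffices to show that $\gamma$ has separable degree $1$ onto its image. Otherwise, every $x$ outside a set of moderate size would satisfy $\gamma(x) = \gamma(y)$ for some $y \in X^2 \setminus \{x\}$. Indeed, we need only discard the ramification points of the separable part of $\gamma$ and the fibers meeting $X \setminus X^2$. This contradicts Lemma~\ref{L:concentration}.
\end{proof}

The point of the corollary is that the family is parametrized by a curve of genus $g$, whereas its members and the plane sections of $S_0$ have geometric genus less than $h^2$. We use this twice in the next proof.

\begin{lemma} \label{L:selfintersection}
We have $Y^2 \geq 1$. If $Y^2 = 1$, then there is a birational morphism $S' \to \PP^2$ under which the $\cY_x$ are pullbacks of lines.
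\end{lemma}
\begin{proof}
Call $x$ \emph{good} if it is not among the points removed in Corollary~\ref{C:injective}. If $Y^2 = 0$, then the fibers over good points are disjoint, so $\cY \to S'$ is purely inseparable. The preimage in $\cY$ of a general plane section then has geometric genus less than $h^2$. It dominates $\tilde{X}$, since $H \cdot Y > 0$. This is impossible as $g > h^2$.

Suppose that $Y^2 = 1$. For distinct good points $x_1,x_2$, the curves $\cY_{x_1}, \cY_{x_2}$ meet transversally at a single point $z(x_1,x_2)$. This defines a morphism $z$ on the set of such pairs. For fixed $x_1$, the map $z(x_1,\cdot)$ to $\cY_{x_1}$ is nonconstant by Lemma~\ref{L:family}(b); in particular, $z$ is dominant. Comparing genera, we see that $z(x_1,\cdot)$ has separable degree at least $2$. So for all but finitely many $x_2$, there is a third good point $x_3$ with $z(x_1,x_2) \in \cY_{x_3}$. For this point, $z(x_1,x_3) = z(x_2,x_3)$.

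Let $a$ be the Albanese map of $S'$. Like any rational map from a product of two curves to an abelian variety, $a \circ z$ has the form $\alpha(x_1) + \beta(x_2)$. The previous paragraph shows that $\alpha(x_1) = \alpha(x_2)$ for all but finitely many $x_2$. So $\alpha$ is constant, and by symmetry so is $\beta$. Hence $a$ is constant, and the reduced Picard variety of $S'$ is trivial. The $\cY_x$ are therefore linearly equivalent. They span a linear system without base points and of self-intersection $1$, which defines a birational morphism onto a plane.
\end{proof}

\begin{cor} \label{C:hodge}
If $Y^2 \neq 1$, then $g \leq r^2/4 + \lambda^{O(1)} r$.
\end{cor}
\begin{proof}
By adjunction, the Hodge index theorem, and Lemma~\ref{L:family}(c),
\[
2g-2 \leq \Gamma'^2 + K_{S'} \cdot \Gamma' \leq \frac{(Y \cdot \Gamma')^2}{Y^2} + 2h(H \cdot \Gamma).
\]
Here $Y^2 \geq 2$ and $Y \cdot \Gamma' \approx r$. Also $(H \cdot \Gamma)/r$ is small, since $r \geq e/h$.
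\end{proof}

\section{Hermitian curves}
\label{sec:hermitian}

To finish the proof of Theorem~\ref{T:geometric}, we treat the case $Y^2 = 1$ and then determine $e$.

\begin{lemma} \label{L:hermitian}
If $Y^2 = 1$, then $X \cong \cH_r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:selfintersection}, we have a birational plane model $\xi = (\xi_0:\xi_1:\xi_2)$ of $X$, of degree $n = Y \cdot \Gamma' \approx r$. For general $x$, the line $\cY_x$ has contact $\approx r$ at $x$ and so is the tangent line. By Hefez--Kleiman \cite{hk}, when the generic order of contact of a plane curve with its tangent exceeds $2$, it equals the inseparable degree of the Gauss map. In our case it is thus a power of $p$, and so equals $r$. The Gauss map is generically injective by Corollary~\ref{C:injective}. It therefore has the form $(z_0^r:z_1^r:z_2^r)$, where $z = (z_0:z_1:z_2)$ is another birational plane model of $X$, say of degree $n^*$. We have
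\begin{equation} \label{eq:incidence}
z_0^r \xi_0 + z_1^r \xi_1 + z_2^r \xi_2 = 0.
\end{equation}

The Gauss map is given by sections of $\omega_X \otimes \xi^*\mathcal{O}(2)$, so
\[
rn^* \leq 2g-2+2n, \qquad 2g-2 \leq n(n-3), \qquad 2g-2 \leq n^*(n^*-3).
\]
The first two inequalities give $n^* \leq n(n-1)/r \approx r$. The first and third give $r \leq n^* + 2n/n^*$, where $n/n^* \leq n/\sqrt{2g}$ is small. Hence $n^* \approx r$, and $2g \geq r^2 - \lambda^{O(1)} r$. By Lemma~\ref{L:castelnuovo}, the nine products $\xi_i z_j$ span a space of dimension at most $2 + (n+n^*)^2/(2g) < 7$.

There is thus a $3$-dimensional space $L$ of triples $\ell = (\ell_0,\ell_1,\ell_2)$ of linear forms with $\sum_j \ell_j(\xi) z_j = 0$. The $z_j$ are linearly independent, so no nonzero $\ell \in L$ is a linear form times a constant vector. Hence two $k$-linearly independent elements of $L$ have nonzero cross product. No nonzero form of degree at most $3$ vanishes on $\xi(X)$. Removing common factors from the cross product, we obtain $z = (a_0(\xi):a_1(\xi):a_2(\xi))$, where the $a_j$ are linearly independent forms of degree $1$ or $2$ with no common factor. Moreover, $\sum_j \ell_j a_j = 0$ identically for all $\ell \in L$.

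Suppose that the $a_j$ are quadratic. After a change of basis, $a_0$ and $a_1$ are coprime. They then have no linear syzygy, so $\ell \mapsto \ell_2$ is a bijection from $L$ to the linear forms. Thus $a_2$ times any linear form lies in the ideal $(a_0,a_1)$. This ideal is saturated, so it contains $a_2$, a contradiction.

Hence the $a_j$ are linear. By \eqref{eq:incidence}, $\xi(X)$ lies on a curve $\sum_{i,j} m_{ij} X_i X_j^r = 0$ with $(m_{ij})$ invertible. By Lang's theorem, this curve is projectively equivalent to $\cH_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geometric}]
The bound $e \geq g^{1/3}$ is in Lemma~\ref{L:generators}. Part (a) is in Lemma~\ref{L:concentration}. Part (b) follows from Corollary~\ref{C:hodge} and Lemma~\ref{L:hermitian}.

For (c), recall that the tangent line to $\cH_r$ at $y$ cuts out the divisor $ry + \psi(y)$. So $rD + \psi(D)$ is principal for every $D$ of degree $0$. If $eD$ is principal and $\deg D_+ \leq \Lambda$, then $(e-r)D - \psi(D)$ is principal. Its positive part has degree at most $(|e-r|+1)\Lambda$, which is less than $r$ because $m=1$. A smooth plane curve of degree $r+1$ has gonality $r$, so $\psi(D) = (e-r)D$. Admissibility provides a nonzero such $D$. Since $\psi$ merely permutes its coefficients, $|e-r| = 1$.
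\end{proof}

\section{Proofs of the main results}

Throughout this section, we take $g_0$ and $c$ large and $\epsilon$ small in terms of the constants of Theorem~\ref{T:geometric}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $g \leq e^2/4$, then (a) holds. Otherwise Lemma~\ref{L:supply}(a) and Theorem~\ref{T:geometric} apply, with $\Lambda = (\log g)^5$ and $\lambda \leq 5\Lambda$. If $X \not\cong \cH_r$, then (a) follows from $r \leq e + \lambda^{c_1}$. If $X \cong \cH_r$ and $m \geq 2$, then $g \leq (e+\lambda^{c_1})^2/8 < e^2/4$, which we have excluded. In the remaining case, Theorem~\ref{T:geometric}(c) gives (b).

In case (a), $e \geq \sqrt{g}$ for $g$ large, and so $g < (e-1)(e-2)/2$. In case (b), $g = r(r-1)/2$ is either $(e-1)(e-2)/2$ or $e(e+1)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:absolute}]
Call the field $F'$, and let $F$ be a rational subfield with the same constants over which $F'$ is separable. Then $A = J(C')$. By the previous proof, we need only exclude the case where $X \cong \cH_r$, $m=1$ and $e = r-1$. Choose three distinct places $P_1,P_2,P_3$ of degree $\lceil (\log g)^2 \rceil$. Applying Theorem~\ref{T:geometric}(c) to $P_1-P_2$ and $P_1-P_3$ gives $\psi(P_1) = P_2$ and $\psi(P_1) = P_3$, a contradiction.
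\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
We have $e \leq g$ and $e^2/g \leq g^{\epsilon}$. So Lemma~\ref{L:supply}(a) and Theorem~\ref{T:geometric} apply, with $\lambda \leq g^{2\epsilon}$. Since $e \geq g^{1/3}$, we have $2\lambda^{c_1} \leq e^{1/10}$ for $\epsilon$ small. Also $r \leq 2e$. The claims now follow from Theorem~\ref{T:geometric}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quotient}]
Repeat the proofs of Theorems~\ref{T:main} and~\ref{T:thin} using Lemma~\ref{L:supply}(b) or (c). In each case $\lambda \leq g^{3\epsilon}$, so for $\epsilon$ small the error term $\lambda^{O(1)} e$ is at most $e^{11/10}$.
\end{proof}

\end{document}
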